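\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{tikz}
\title{Shears of the Pappus Modular Groups:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}

\def\P{\mbox{\boldmath{$P$}}}
\def\R{\mbox{\boldmath{$R$}}}
\def\Z{\mbox{\boldmath{$Z$}}}
\def\tr{{\rm tr}}

\begin{document}

\maketitle

\begin{abstract}
Schwartz proved that each representation in the Barbot component of the
modular group, acting on $SL_3(\R)/SO(3)$, is a shear of a Pappus modular
group in two ways, and that each way gives an embedded pattern of geodesics
and flats. We give a short proof that can be checked by hand. It rests on a
normal form for matrices of order $3$ and on two octants which remain nested
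under shearing. The theory of Anosov representations is not used, and the
Anosov property comes out as a consequence.
\end{abstract}

\section{Introduction}

Write $X$ for the symmetric space $SL_3(\R)/SO(3)$ and
$G=\Z/2*\Z/3$ for the modular group, with generators $\sigma_2$ and
$\sigma_3$. We study representations $\rho: G \to {\rm Isom}(X)$ for which
$\rho(\sigma_2)$ has exactly one fixed point. The conjugacy classes of the
discrete and faithful ones form a space $\mathcal{DFR}$.

By iterating Pappus's Theorem, Schwartz [{\bf S0\/}] found a $2$-parameter
family $\mathcal P \subset \mathcal{DFR}$, the {\it Pappus representations\/}.
The {\it Barbot component\/} $\mathcal B$ is the connected component of
$\mathcal{DFR}$ that contains $\mathcal P$. Barbot, Lee, and Val\'erio
[{\bf BLV\/}] deformed the Pappus representations into Anosov
representations. In [{\bf S2\/}], Schwartz used computer algebra to show that
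their construction accounts for $\mathcal B$.

Each Pappus group preserves a {\it Farey pattern\/} [{\bf S1\/}], a family of
geodesics in $X$ grouped into ideal triangles in the same way as the edges of
the Farey triangulation. Suppose two triangles share a geodesic. To
{\it shear\/} this pair with {\it strength\/} $d$, keep one triangle still,
translate the other a distance $d$ along the shared geodesic, and then move
the pair by any isometry. To shear a Farey pattern is to do this at every
geodesic, always with the same strength and direction.

Our aim is to reprove the two main results of [{\bf S3\/}], which are
Theorems 1.2 and 1.3 there. {\it Generic\/} means ``on an open dense subset of
$\mathcal B$''.

\begin{theorem}
\label{patterns}
For every $\rho \in \mathcal B-\mathcal P$, the group $\Gamma=\rho(G)$
preserves two infinite patterns of geodesics, $Y_{\rho,1}$ and $Y_{\rho,2}$,
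with these properties.
\begin{enumerate}
\item The geodesics of $Y_{\rho,k}$ are pairwise disjoint, and so are the
flats which contain them.
\item $\Gamma$ has finite index in ${\rm Isom}(Y_{\rho,k})$.
\item For generic $\rho$, both indices equal $1$ and the two patterns are not
isometric.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{rays}
There are two different foliations of $\mathcal B$ by proper rays with
endpoints in $\mathcal P$. The rays are canonically parametrized by
$d \in [0,\infty)$, and each $\rho \in \mathcal B$ has the same parameter $d$
on the two rays through it. The pattern $Y_{\rho,k}$ is a strength-$d$ shear
of the Farey pattern $F_{\rho,k}$ belonging to the endpoint of the $k$th ray.
For generic $\rho$, the patterns $F_{\rho,1}$ and $F_{\rho,2}$ are not
isometric.
\end{theorem}

The proof in [{\bf S3\/}] finds the second pattern through a large Mathematica
calculation. It identifies the sheared groups with $\mathcal B$ by a
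topological argument based on [{\bf S2\/}]. It then gets the embedding from
the transversality of Anosov limit maps, which depends on [{\bf BLV\/}] and
[{\bf S2\/}].

Two observations replace all this. First, a negative eigenvalue of
$\rho(\sigma_2\sigma_3)^2$ gives an orthonormal basis in which
$\rho(\sigma_3)$ is visibly a sheared Pappus generator. There are two such
eigenvalues, and hence two patterns. Second, the marked boxes of [{\bf S0\/}]
contain self-dual triangular regions which, unlike the boxes, stay nested when
we shear. This gives discreteness and the embedding directly. From the papers
above we need only the definitions of the Pappus groups and their Farey
patterns.

Several ideas are borrowed. Nesting regions in the projective plane is the
method of [{\bf S0\/}] and [{\bf BLV\/}]. The elliptic obstruction in
Corollary \ref{component} appears in [{\bf S2\/}]. From [{\bf S3\/}] we take
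the construction of the patterns from the two eigenflags, the use of the
triple product to tell them apart, and the idea of studying the polarity at a
common point of two flats.

Here is the plan.
\begin{itemize}
\item \S 2 sets up notation for $X$.
\item \S 3 puts the Pappus groups in orthonormal coordinates.
\item \S 4 gives the normal form.
\item \S 5 proves the nesting property and identifies $\mathcal B$.
\item \S 6 proves Theorems \ref{patterns} and \ref{rays}.
\item \S 7, which is not needed for these theorems, shows that the sheared
groups are Anosov. With \S 4 and \S 5, this reproves the main theorem of
[{\bf S2\/}].
\end{itemize}

\section{Geometric Preliminaries}

Everything here is standard; see [{\bf S1\/}] for an exposition.
\newline
\newline
{\bf Isometries:\/}
We view $X$ as the space of centered ellipsoids in $\R^3$ with the volume of
the unit ball $O$. The reflection of $X$ in the point $O$ is the
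{\it standard polarity\/} $\Delta$. Every isometry is $T$ or $T\Delta$ for
some $T \in SL_3(\R)$, and
$$\Delta T \Delta=T^*, \hskip 30pt T^*:=(T^{-1})^t.$$
The stabilizer of $O$ is the compact group
$H=SO(3) \times \langle \Delta \rangle$.
\newline
\newline
{\bf Flags:\/}
A {\it flag\/} is a pair $(x,y)$ of nonzero perpendicular vectors, each taken
up to scale. Here $x$ is a point of the projective plane $\P$, and $y$ stands
for the line $y^{\perp}$. The isometries act by $T(x,y)=(Tx,T^*y)$ and
$\Delta(x,y)=(y,x)$. With $e_1,e_2,e_3$ the standard basis, put
$$f_1=(e_1,e_3), \hskip 30pt f_2=(e_3,e_1).$$
The {\it triple product\/} of $f_1$, $f_2$, and $(x,y)$ is
$\chi=x_3y_3/(x_1y_1)$. Permuting three flags, or applying an isometry to
them, either preserves their triple product or inverts it.
\newline
\newline
{\bf The Basic Geodesic:\/}
Define
$$D_s={\rm diag}(e^s,1,e^{-s}), \hskip 30pt \gamma=\{D_s(O) \mid s \in \R\}.$$
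The ends of the geodesic $\gamma$ are $f_1$ and $f_2$. The maps $D_s$ are the
translations along $\gamma$, and $\Delta D_s=D_{-s}\Delta$. We scale the
metric as in [{\bf S3\/}], so that $D_s$ translates by $\sqrt 2\,|s|$.

The only flat containing $\gamma$ is the orbit $E$ of $O$ under the positive
diagonal matrices. The reflection in any point of $E$ acts on flags by
\begin{equation}
\label{reflect}
(x,y) \mapsto (Q^{-1}y,Qx)
\end{equation}
for some positive diagonal matrix $Q$. In particular it swaps $f_1$ and $f_2$.
\newline
\newline
{\bf Representations:\/}
An involution of $X$ with just one fixed point is the reflection in that
point, so we always normalize to have $\rho(\sigma_2)=\Delta$. Then $\rho$ is
given by the matrix $R=\rho(\sigma_3) \in SL_3(\R)$, which we take to have
order $3$. The space of conjugacy classes is the space of these matrices
modulo $H$. That is, we may change orthonormal basis, and we may replace $R$
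by $R^*$.

\section{The Pappus Modular Groups}

\subsection{Coordinates on a Marked Box}

A {\it convex marked box\/} $M$ is a convex quadrilateral in $\P$ with marked
points inside two opposite edges, called the top and the bottom. Place the
bottom point at $e_1$, the top point at $e_3$, and the crossing point of the
bottom and top lines at $e_2$. After a change of signs, the box is spanned by
vectors $(1,m,0)$, $(1,-m',0)$, $(0,n,1)$, $(0,-n',1)$ with $m,m',n,n'>0$. A
diagonal matrix makes $mm'=nn'=1$. So the marked points $p_1,p_2$ and the
corners $u_1,v_1,u_2,v_2$ are given by the first two rows of the table
$$
\begin{array}{lll}
p_1=(1,0,0), & u_1=(1,e^{\alpha},0), & v_1=(1,-e^{-\alpha},0),\\[2pt]
p_2=(0,0,1), & u_2=(0,e^{\beta},1), & v_2=(0,-e^{-\beta},1),\\[2pt]
p_3=(\cosh\beta,\sinh(\alpha+\beta),\cosh\alpha), &
u_3=(e^{\alpha},-1,e^{\beta}), & v_3=(e^{-\alpha},1,e^{-\beta}).
\end{array}
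$$
Every $(\alpha,\beta) \in \R^2$ gives a box. The third row lists the points
produced by Pappus's Theorem, since
\begin{equation}
\label{pappus}
\begin{aligned}
u_3&=e^{\alpha}v_1+e^{\beta}p_2=e^{\alpha}p_1+e^{\beta}v_2,\\
v_3&=e^{-\alpha}u_1+e^{-\beta}p_2=e^{-\alpha}p_1+e^{-\beta}u_2,\\
p_3&=(\cosh\beta)u_1+(\cosh\alpha)v_2=(\cosh\beta)v_1+(\cosh\alpha)u_2.
\end{aligned}
\end{equation}
Each $p_k$ is a positive combination of $u_k$ and $v_k$; for instance
$2p_3=e^{-\alpha-\beta}u_3+e^{\alpha+\beta}v_3$. The line through the third
row is given by
$$\ell_3=(\cosh\beta,\sinh(\alpha-\beta),-\cosh\alpha).$$

\begin{center}
\begin{tikzpicture}[scale=1.1]
\fill[black!15] (3,3)--(1.5,1.5)--(4.5,1.5)--cycle;
\fill[black!15] (3,1.5)--(0,0)--(6,0)--cycle;
\draw (0,0) rectangle (6,3);
\draw[gray] (0,0)--(6,3) (6,0)--(0,3) (0,3)--(3,0)--(6,3) (1.5,1.5)--(4.5,1.5);
\draw[very thick] (0,0)--(6,0)--(3,3)--cycle;
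\foreach \x/\y in {0/0,3/0,6/0,0/3,3/3,6/3,1.5/1.5,3/1.5,4.5/1.5}
  \fill (\x,\y) circle (2pt);
\node[below] at (0,0) {$v_1$}; \node[below] at (3,0) {$p_1$};
\node[below] at (6,0) {$u_1$}; \node[above] at (0,3) {$v_2$};
\node[above] at (3,3) {$p_2$}; \node[above] at (6,3) {$u_2$};
\node[left] at (1.4,1.5) {$u_3$}; \node[above] at (3,1.55) {$p_3$};
\node[right] at (4.6,1.5) {$v_3$};
\end{tikzpicture}

{\bf Figure 3.1:\/} A marked box. The bold region is the octant $L$ of \S 5.
\end{center}

\subsection{The Generators}

There are three boxes attached to $M$. The box $i(M)$ is spanned by
$u_1,v_1,-u_2,-v_2$, the box $t(M)$ by $u_2,v_2,u_3,v_3$, and the box $b(M)$
by $u_3,v_3,u_1,v_1$. Their top and bottom points are $(p_1,p_2)$,
$(p_2,p_3)$, and $(p_3,p_1)$ respectively. The {\it Pappus representation\/}
of $M$ is defined as follows; see [{\bf S0\/}] and [{\bf S1\/}].
\begin{itemize}
\item $\sigma_3$ acts as the projective map $i(M) \to t(M) \to b(M)$ of order $3$.
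\item $\sigma_2$ acts as the elliptic polarity which carries $M$ to the dual
box of $i(M)$. It swaps the top and bottom flags, and it sends each corner to
the line joining the other corner on the same marked edge to the opposite
marked point.
\end{itemize}
Each of the triples $(p_2,u_1,v_1)$ and $(p_1,u_2,v_2)$ is orthogonal, so the
polarity is $\Delta$. To find the other generator, consider
\begin{equation}
\label{matrix}
\begin{pmatrix}
0&0&-\cosh\beta\\
0&\cosh\alpha&-\sinh(\alpha+\beta)\\
\cosh\beta&\sinh(\alpha-\beta)&-\cosh\alpha
\end{pmatrix}.
\end{equation}
Let $R_{\alpha,\beta}$ be the positive multiple of this matrix with
determinant $1$. Its trace is $0$. So is the sum of its principal $2 \times 2$
minors, because
$\sinh(\alpha+\beta)\sinh(\alpha-\beta)=\cosh^2\alpha-\cosh^2\beta$.
By the Cayley--Hamilton Theorem, $R_{\alpha,\beta}$ has order $3$. The matrix
in Equation \ref{matrix} acts by
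$$
\begin{array}{lll}
p_1 \mapsto (\cosh\beta)p_2, &
u_1 \mapsto e^{\alpha-\beta}(\cosh\alpha)u_2, &
v_1 \mapsto e^{\beta-\alpha}(\cosh\alpha)v_2,\\[2pt]
p_2 \mapsto -p_3, &
u_2 \mapsto -e^{-\alpha}(\cosh\beta)u_3, &
v_2 \mapsto -e^{\alpha}(\cosh\beta)v_3.
\end{array}
$$
Thus, up to positive factors, $R_{\alpha,\beta}$ performs the cycle
\begin{equation}
\label{cycle}
(p_1,u_1,v_1) \to (p_2,u_2,v_2) \to -(p_3,u_3,v_3) \to (p_1,u_1,v_1).
\end{equation}
It is therefore the generator we want. {\it The Pappus representations are
exactly those given by the matrices $R_{\alpha,\beta}$.\/} The Farey pattern of
[{\bf S1\/}] is the orbit of $\gamma$, the geodesic through the fixed point of
the polarity whose ends are the bottom and top flags.

\section{The Normal Form}

\subsection{Standard Matrices}

Define
$$R_{\alpha,\beta,s}=D_sR_{\alpha,\beta}D_{-s},$$
and let $\rho_{\alpha,\beta,s}$ be the corresponding representation. Call an
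order $3$ matrix in $SL_3(\R)$ {\it standard\/} if its first row is $(0,0,a)$
and its first column is $(0,0,c)^t$, with $a<0<c$.

\begin{lemma}
\label{standard}
The standard matrices form a closed subset of $SL_3(\R)$, and
$(\alpha,\beta,s) \mapsto R_{\alpha,\beta,s}$ is a homeomorphism from $\R^3$
onto this subset. We have $c/a=-e^{-4s}$.
\end{lemma}

\startproof
The set is closed because $ac$ is a factor of the determinant. Each
$R_{\alpha,\beta,s}$ is standard, with $c/a=-e^{-4s}$. Conversely, given a
standard $R$, let $s$ be determined by this equation. The characteristic
polynomial of $R$ is $z^3-1$, so
$$D_{-s}RD_s=\begin{pmatrix}0&0&-h\\0&b&m\\h&n&-b\end{pmatrix},
\hskip 20pt h>0, \hskip 15pt bh^2=1, \hskip 15pt mn=h^2-b^2.$$
Define $\alpha$ and $\beta$ by
$$n-m=2h\sinh\alpha, \hskip 30pt n+m=-2b\sinh\beta.$$
Then $h^2\cosh^2\alpha-b^2\cosh^2\beta=h^2-b^2-mn=0$. Hence
$b=\kappa\cosh\alpha$ and $h=\kappa\cosh\beta$ for some $\kappa>0$. It follows
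that $m=-\kappa\sinh(\alpha+\beta)$ and $n=\kappa\sinh(\alpha-\beta)$, and so
$R=R_{\alpha,\beta,s}$. These formulas give a continuous inverse to our map.
\endproof

\subsection{The Two Descriptions}
\label{two}

For any representation, put $g=\rho(\sigma_2\sigma_3)$. Then $g^2=R^*R$. The
inverse $R^{-1}R^t$ of this matrix is conjugate to its transpose $R^tR^{-1}$.
Therefore the eigenvalues of $g^2$ have the form $1,\lambda,1/\lambda$. They
include negative numbers exactly when $\tr(g^2) \leq -1$. Let $\mathcal N$ be
the set of conjugacy classes satisfying this inequality.

Let $\mathcal C$ be the quotient of $\R^2$ by the order $4$ rotation
$(\alpha,\beta) \mapsto (\beta,-\alpha)$. It is homeomorphic to $\R^2$.

\begin{theorem}
\label{normal}
The formulas
$$\Phi_1([\alpha,\beta],s)=[\rho_{\alpha,\beta,s}], \hskip 30pt
\Phi_2([\alpha,\beta],s)=[\rho_{\alpha,\beta,-s}]$$
define homeomorphisms $\mathcal C \times [0,\infty) \to \mathcal N$. Both take
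$\mathcal C \times \{0\}$ onto $\mathcal P$, and in both cases
$\tr(g^2)=1-2\cosh(4s)$.
\end{theorem}

\startproof
The equation $g^2v=\lambda v$ says that $Rv=\lambda R^tv$. If $R$ is standard,
this holds with $v=e_1$ and $\lambda=c/a$. That gives the trace formula.

Conversely, suppose $Rv=\lambda R^tv$ with $\lambda<0$ and $\|v\|=1$. Dotting
with $v$ shows that $v \cdot Rv=0$. So there is an orthonormal basis with first
vector $v$ and third vector $Rv/\|Rv\|$. In this basis $R$ is standard, with
$c/a=\lambda$. For a class in $\mathcal N$ we may choose $\lambda \in [-1,0)$
or $\lambda \in (-\infty,-1]$ as we please. By Lemma \ref{standard}, the first
choice puts the class in the image of $\Phi_1$, and the second puts it in the
image of $\Phi_2$.

Next we ask when two standard matrices, both with $s \geq 0$ or both with
$s \leq 0$, give the same class. They have the same $s$, by the trace formula,
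and so the same $\lambda$. The $\lambda$-eigenspace is a line. This is clear if
$\lambda \neq -1$. If $\lambda=-1$, the eigenspace is the kernel of $R+R^t$,
and in the notation of Lemma \ref{standard} the lower right $2 \times 2$ minor
of $R+R^t$ is $-4b^2-(m+n)^2 \neq 0$. An orthogonal matrix conjugating one of
our matrices to the other thus preserves the line through $e_1$, and is $\pm I$
or $\pm{\rm diag}(1,-1,1)$. The latter replaces $(\alpha,\beta)$ by
$(-\alpha,-\beta)$.

It remains to see the effect of $\Delta$. Taking cofactors, we find that
$R_{\alpha,\beta}^*$ is a positive multiple of
$$\begin{pmatrix}
-\cosh\beta&-\sinh(\alpha+\beta)&-\cosh\alpha\\
-\sinh(\alpha-\beta)&\cosh\beta&0\\
\cosh\alpha&0&0
\end{pmatrix}.$$
In the orthonormal basis $(e_3,e_2,-e_1)$, the matrix $R_{\alpha,\beta}^*$
becomes $R_{\beta,-\alpha}$ and $D_s^*$ becomes $D_s$. So
$R_{\alpha,\beta,s}^*$ becomes $R_{\beta,-\alpha,s}$. Hence each $\Phi_k$ is
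well defined and bijective.

Each $\Phi_k$ is continuous. It is proper by Lemma \ref{standard} and the
compactness of $H$, and so it is a homeomorphism. The statement about
$\mathcal P$ was proved in \S 3.
\endproof

\section{Recognizing the Barbot Component}

\subsection{Two Octants}

Write $\langle u,v,w \rangle$ for the open region of $\P$ consisting of the
strictly positive combinations of $u,v,w$. When these vectors are mutually
perpendicular we call the region an {\it octant\/}. Octants are self-dual: $y$
lies in an octant if and only if the line $y^{\perp}$ misses its closure.

Fix $(\alpha,\beta,s)$ and write $R_0=R_{\alpha,\beta}$ and
$R=R_{\alpha,\beta,s}$. If $s \geq 0$ we use the octants
$$K=\langle -p_1,u_2,v_2 \rangle, \hskip 30pt L=\langle p_2,u_1,v_1 \rangle.$$
If $s<0$ we exchange the subscripts $1$ and $2$ in this definition. In either
case,
\begin{equation}
\label{signs}
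x_1x_3<0 \mbox{ for } x \in K, \hskip 30pt x_1x_3>0 \mbox{ for } x \in L.
\end{equation}
Let $U$ be the open set of flags $(x,y)$ with $x \in L$ and $y \in K$. It is
disjoint from $\Delta U$. The matrix $R$ carries $f_1$ to $f_2$, and it carries
$f_2$ to the flag
$$f_3=D_s(p_3,\ell_3).$$

\begin{lemma}[Nesting]
\label{nest}
We have $f_3 \in U$ and $R^{\pm 1}\Delta U \subset U$.
\end{lemma}

\startproof
Suppose $s \geq 0$. By Equations \ref{cycle} and \ref{pappus},
$$R_0K=\langle p_2,u_3,v_3 \rangle \subset L, \hskip 30pt
R_0^{-1}K=\langle p_3,u_1,v_1 \rangle \subset L.$$
These are the shaded regions in Figure 3.1. A flag in $\Delta U$ has its point
in $K$, and its line misses $\overline L \supset R_0^{\mp 1}\overline K$. So
its image under $R_0^{\pm 1}$ has its point in $L$, and its line misses
$\overline K$. This proves that $R_0^{\pm 1}\Delta U \subset U$.

The flag $(p_3,\ell_3)=R_0^{-1}f_1$ also lies in $U$. Indeed $p_3 \in L$, and
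the line of $f_1$ misses $R_0\overline K$ because $p_2,u_3,v_3$ have positive
third coordinates.

Now we shear. The matrix $D_s$ fixes the ray through $p_2$, and it adds
$(e^s-1)p_1$ to each of $u_1,v_1$. Since $p_1$ is a positive combination of
$u_1$ and $v_1$, we get $D_sL \subset L$. In the same way, $D_s^*=D_{-s}$ fixes
the ray through $p_1$ and adds $(e^s-1)p_2$ to each of $u_2,v_2$, so that
$D_s^*K \subset K$. Hence $D_sU \subset U$. We conclude that $f_3 \in U$ and
$$R^{\pm 1}\Delta U=D_s(R_0^{\pm 1}\Delta)D_sU \subset U.$$

For $s<0$, the same proof applies after we exchange the subscripts $1$ and $2$,
the first and third coordinates, and the matrices $R_0$ and $R_0^{-1}$.
\endproof

\subsection{Discreteness}

\begin{corollary}
\label{component}
Every $\rho_{\alpha,\beta,s}$ is discrete and faithful, and
$\mathcal B=\mathcal N$.
\end{corollary}

\startproof
This is ping-pong. For $j \in \Z/3$ let $V_j=R^j\Delta U$. By the Nesting
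Lemma, $V_1$ and $V_2$ lie in $U$. So both miss $V_0$, and the three nonempty
open sets $V_j$ are pairwise disjoint. A reduced word
$$R^j\Delta R^{\pm 1}\Delta \cdots R^{\pm 1}\Delta R^k,$$
in which $j$ and $k$ may be $0$, maps $V_i$ into $V_j$ for both values
$i \neq -k$. Thus every nontrivial element of $G$ maps some $V_i$ into a
different $V_j$. Choose flags $z_i \in V_i$. The isometries which keep each
$z_i$ in $V_i$ form a neighborhood of the identity, and no nontrivial element
of $G$ maps into it. This proves the first claim.

If $-1<\tr(g^2)<3$, then $g^2$ has three distinct eigenvalues of modulus $1$,
so its powers are bounded. As $\sigma_2\sigma_3$ has infinite order, the
representation is not in $\mathcal{DFR}$. Therefore $\mathcal N$ is the subset
of $\mathcal{DFR}$ where $\tr(g^2)<3$, and it is open as well as closed in
$\mathcal{DFR}$. By Theorem \ref{normal} it is connected and contains
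$\mathcal P$.
\endproof

\section{Patterns of Geodesics and Shearing}

\subsection{The Embedding Proof}

Let $G$ act on the Farey triangulation so that $\sigma_3$ cycles the vertices
$1 \to 2 \to 3$ of a triangle and $\sigma_2$ reverses the edge $12$. Fix
$\rho=\rho_{\alpha,\beta,s}$ and put $\Gamma=\rho(G)$.

The stabilizer of the vertex $1$ is generated by $\sigma_2\sigma_3$, and
$\Delta R$ fixes $f_1$. So there is an equivariant assignment of flags to
vertices in which $k$ gets $f_k$. The stabilizer of the edge $12$ is generated
by $\sigma_2$, and $\Delta$ preserves $\gamma$ and $E$. So each edge $\eta$
gets a geodesic $\gamma_{\eta}$ and a flat $E_{\eta}$, equivariantly, with
$\gamma_{12}=\gamma$ and $E_{12}=E$. The geodesics $\gamma_{\eta}$ form our
pattern $Y_{\alpha,\beta,s}$. When $s=0$ it is the Farey pattern.

\begin{lemma}
\label{embed}
Different vertices get different flags, and different edges get disjoint flats.
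\end{lemma}

\startproof
The vertices lying strictly on the same side of $12$ as $3$ are the images of
$3$ under the words, possibly empty, in the letters $\sigma_3\sigma_2$ and
$\sigma_3^{-1}\sigma_2$. By the Nesting Lemma their flags lie in $U$. The
vertices on the other side have flags in $\Delta U$. By Equation \ref{signs},
none of these flags is $f_1$. Also $f_2 \neq f_1$. Since $G$ is transitive on
vertices, the first claim follows.

For the second claim, it is enough to show that $E_{\eta}$ misses $E$ when
$\eta \neq 12$. Applying $\sigma_2$ if necessary, we may put $\eta$ on the same
side as $3$. Then one flag $(x,y)$ of $\eta$ lies in $U$, and the other flag
$(x',y')$ lies in $U \cup \{f_1,f_2\}$. By Equation \ref{signs},
$$y_1y_3<0, \hskip 30pt x_1'x_3' \geq 0.$$
Suppose $q \in E \cap E_{\eta}$. Since $q \in E_{\eta}$, the reflection in $q$
swaps the two flags of $\eta$. Since $q \in E$, Equation \ref{reflect} then
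says that $x'$ is a multiple of $Q^{-1}y$, with $Q$ positive and diagonal. This
contradicts the two inequalities.
\endproof

\subsection{Shearing}

\begin{lemma}
\label{shear}
$Y_{\alpha,\beta,s}$ is a shear of $Y_{\alpha,\beta,0}$ of strength
$2\sqrt 2\,|s|$.
\end{lemma}

\startproof
Let $\tau_s$ be the triangle of $Y_{\alpha,\beta,s}$ with sides
$\gamma,R\gamma,R^2\gamma$. Since $D_s$ preserves $\gamma$ and conjugates $R_0$
to $R$, we have $\tau_s=D_s\tau_0$. The triangle across $\gamma$ from $\tau_s$
is $\Delta\tau_s=D_{-s}\Delta\tau_0$. Therefore
$$(\tau_s,\Delta\tau_s)=D_s\big(\tau_0,\ D_{-2s}\Delta\tau_0\big).$$
This is a shear of $(\tau_0,\Delta\tau_0)$ of the stated strength. Every other
pair of corresponding adjacent triangles is obtained from this one by applying
$\rho_{\alpha,\beta,s}(w)$ and $\rho_{\alpha,\beta,0}(w)$ for some $w \in G$.
Since $G$ preserves the cyclic orders of the triangles, the direction is the
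same throughout.
\endproof

\subsection{Symmetries of the Patterns}

By Lemma \ref{embed}, the geodesics of a pattern and their ends form a copy of
the Farey graph. The triangles are the $3$-cycles of this graph. So an isometry
between two patterns takes triangles to triangles.

\begin{lemma}
\label{index}
The index of $\Gamma$ in ${\rm Isom}(Y_{\alpha,\beta,s})$ is at most $16$. It
is $1$ if $\alpha\beta(\alpha^2-\beta^2) \neq 0$.
\end{lemma}

\startproof
The group $\Gamma$ is transitive on pairs consisting of a triangle and one of
its sides. So each coset of $\Gamma$ contains an element $\phi$ which preserves
$\gamma$ and fixes $f_3$. Then $\psi=D_{-s}\phi D_s$ preserves $\gamma$ and
fixes $(p_3,\ell_3)$.

Write $\psi=D_r\psi_0$, where $\psi_0$ fixes $O$. Since $\psi_0$ permutes $f_1$
and $f_2$, it equals $T$ or $T\Delta$ with $T \in SO(3)$ diagonal or
antidiagonal. This leaves $16$ choices. For each there is at most one $r$,
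because no nontrivial $D_r$ fixes the point $p_3$.

Now assume $\alpha\beta(\alpha^2-\beta^2) \neq 0$. The matrix $D_rT$ preserves
the function $x_2^2/|x_1x_3|$ on $\P$. If $\psi=D_rT\Delta$, then $D_rT$ sends
the point $\ell_3$ to the point $p_3$. This gives
$\sinh^2(\alpha-\beta)=\sinh^2(\alpha+\beta)$, or $\alpha\beta=0$, which is
excluded. If $\psi$ is an antidiagonal matrix, it swaps $f_1$ and $f_2$, so the
triple product
\begin{equation}
\label{triple}
\chi=-\cosh^2\alpha/\cosh^2\beta
\end{equation}
of $f_1,f_2,(p_3,\ell_3)$ equals its inverse. This gives $\alpha^2=\beta^2$,
which is also excluded. So $\psi$ is a diagonal matrix. It fixes the point
$p_3$, whose coordinates are all nonzero, and hence it is the identity.
\endproof

\subsection{Comparing the Patterns}

The triple product of the ends of $\tau_s$ is given by Equation \ref{triple}
for all $s$. All the triangles in a pattern are isometric. So
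$\xi=|\log(-\chi)|$ is an isometry invariant of $Y_{\alpha,\beta,s}$ which does
not depend on $s$.

The central entry of $R_{\alpha,\beta,s}$ is
$b=(\cosh\alpha/\cosh\beta)^{2/3}$, so that $\xi=3|\log b|$. Also $b=1/|ac|$,
because the determinant is $1$. In terms of the eigenvector $v$ that we used in
\S \ref{two} to make $R$ standard, this reads
\begin{equation}
\label{bformula}
b=\frac{\|v\|^2}{\|Rv\|\,\|R^tv\|}.
\end{equation}

\begin{lemma}
\label{differ}
For generic $\rho$, the two descriptions in Theorem \ref{normal} give different
values of $\xi$.
\end{lemma}

\startproof
Take $R=R_{\alpha,\beta,s}$ with $s>0$. Let $b_1$ and $b_2$ be the values of
Equation \ref{bformula} for the eigenvalues $-e^{-4s}$ and $-e^{4s}$. These
eigenvalues are simple, so $(\log b_1)^2-(\log b_2)^2$ is real analytic on
$\R^2 \times (0,\infty)$. We only need one point where it is nonzero. The
matrix
$$R=\begin{pmatrix}0&0&-2\\0&1&5\\1/2&0&-1\end{pmatrix}$$
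is standard, with $s>0$ and $b_1=1$. For $v=(10,3,-3)$ we have
$Rv=(6,-12,8)=-4R^tv$. Hence $b_2=118/61$.
\endproof

\subsection{The Main Argument}

By Theorem \ref{normal} and Corollary \ref{component}, the maps $\Phi_1$ and
$\Phi_2$ are homeomorphisms from $\mathcal C \times [0,\infty)$ to
$\mathcal B$. Given $\rho \in \mathcal B$, write
$$\rho=\Phi_1([\alpha_1,\beta_1],s)=\Phi_2([\alpha_2,\beta_2],s).$$
The same $s$ occurs twice because $\tr(g^2)$ determines it. Let $Y_{\rho,1}$
and $Y_{\rho,2}$ be the patterns $Y_{\alpha_1,\beta_1,s}$ and
$Y_{\alpha_2,\beta_2,-s}$, each moved by the isometry which conjugates its
representation to $\rho$. Let $F_{\rho,k}=Y_{\alpha_k,\beta_k,0}$.
\newline
\newline
{\bf Proof of Theorem \ref{patterns}:\/}
Statement 1, and the fact that the patterns are infinite, follow from Lemma
\ref{embed}. Statement 2 is Lemma \ref{index}. Each of the two conditions
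$\alpha_k\beta_k(\alpha_k^2-\beta_k^2) \neq 0$ is generic, because $\Phi_k$ is
a homeomorphism. So Statement 3 follows from Lemmas \ref{index} and
\ref{differ}.
\endproof
\newline
{\bf Proof of Theorem \ref{rays}:\/}
The leaves of the $k$th foliation are the images under $\Phi_k$ of the rays
$\{[\alpha,\beta]\} \times [0,\infty)$. They are proper and start in
$\mathcal P$. We parametrize them by $d=2\sqrt 2\,s$. On both rays through
$\rho$, this parameter is given by
$$\tr(g^2)=1-2\cosh(\sqrt 2\,d).$$
By Lemma \ref{shear}, $Y_{\rho,k}$ is a strength-$d$ shear of $F_{\rho,k}$.
These two patterns have the same invariant $\xi$, so Lemma \ref{differ} shows
that $F_{\rho,1}$ and $F_{\rho,2}$ are generically not isometric. In that case
the two rays through $\rho$ have different endpoints. Hence the foliations are
different.
\endproof

\section{The Anosov Property}

We quote two results. Let $\mu_1 \geq \mu_2$ denote the top two singular values
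of a matrix.
\begin{itemize}
\item For a finite set of invertible matrices with strictly positive entries,
there are $C,\delta>0$ such that every product of $n$ of them satisfies
$\mu_1/\mu_2 \geq Ce^{\delta n}$. This is a special case of the multicone
criterion of [{\bf BG\/}].
\item A representation of a word hyperbolic group in $SL_3(\R)$ is Anosov if it
satisfies such a bound with $n$ the word length [{\bf KLP\/}], [{\bf BPS\/}].
\end{itemize}
A representation of $G$ is called Anosov when its restriction to the index $2$
subgroup $\Z/3*\Z/3$ is.

\begin{theorem}
Every representation in $\mathcal B-\mathcal P$ is Anosov.
\end{theorem}

\startproof
We may take $R=R_{\alpha,\beta,s}$ with $s>0$. Let $A$ and $B$ be the
orthogonal matrices whose columns are the unit vectors along $(-p_1,u_2,v_2)$
and $(p_2,u_1,v_1)$. Put $P_+=-B^tRA$ and $P_-=B^tR^{-1}A$. Equation
\ref{cycle} and the description of $D_{\pm s}$ in the Nesting Lemma give
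$$P_+=\begin{pmatrix}\kappa_+&*\\0&N_+\end{pmatrix}, \hskip 30pt
P_-=\begin{pmatrix}\kappa_-&0\\ *&N_-\end{pmatrix}.$$
Here the blocks $N_{\pm}$ are $2 \times 2$, and all entries outside the zero
blocks are strictly positive.

We remove the zeros by tilting the octants. The matrix $P_-^tP_+=-A^tg^2A$ is
block triangular. Its corner entry is $\kappa_+\kappa_-=e^{-4s}$, so
$N_-^tN_+$ has eigenvalues $e^{4s}$ and $-1$. By Perron's Theorem there is a
positive vector $k$ with $N_-^tN_+k=e^{4s}k$. Put $l=\kappa_-N_+k$, and replace
$A$ and $B$ by the orthogonal matrices
$$A\exp\begin{pmatrix}0&-\epsilon k^t\\ \epsilon k&0\end{pmatrix}, \hskip 30pt
B\exp\begin{pmatrix}0&-\epsilon l^t\\ \epsilon l&0\end{pmatrix}.$$
At $\epsilon=0$, the zero blocks of $P_+$ and $P_-^t$ have derivatives
$$N_+k-\kappa_+l=(1-e^{-4s})N_+k, \hskip 25pt
N_-^tl-\kappa_-k=\kappa_-(e^{4s}-1)k.$$
Both vectors are positive. So for small $\epsilon>0$ all entries of $P_+$ and
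$P_-$ are positive.

A reduced word of length $n$ in $\Z/3*\Z/3$ maps to a product whose factors
alternate between $R^{\pm 1}$ and $(R^{\pm 1})^t$. The inner copies of $A$ and
$B$ cancel. Hence this product has the same singular values as a product of $n$
of the matrices $P_{\pm},P_{\pm}^t$. The two quoted results finish the proof.
\endproof

\section{References}

\noindent
[{\bf BG\/}] J. Bochi, N. Gourmelon, {\it Some characterizations of
domination\/}, Math. Z. {\bf 263\/} (2009)
\vskip 10pt
\noindent
[{\bf BLV\/}] T. Barbot, G.-S. Lee, V. P. Val\'erio, {\it Pappus Theorem,
Schwartz representations and Anosov representations\/}, Ann. Inst. Fourier
{\bf 68\/} (2018)
\vskip 10pt
\noindent
[{\bf BPS\/}] J. Bochi, R. Potrie, A. Sambarino, {\it Anosov representations
and dominated splittings\/}, J. Eur. Math. Soc. {\bf 21\/} (2019)
\vskip 10pt
\noindent
[{\bf KLP\/}] M. Kapovich, B. Leeb, J. Porti, {\it A Morse lemma for
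quasigeodesics in symmetric spaces and Euclidean buildings\/}, Geom. Topol.
{\bf 22\/} (2018)
\vskip 10pt
\noindent
[{\bf S0\/}] R. E. Schwartz, {\it Pappus's Theorem and the Modular Group\/},
Publ. Math. IH\'ES {\bf 78\/} (1993)
\vskip 10pt
\noindent
[{\bf S1\/}] R. E. Schwartz, {\it Le Retour de Pappus\/}, arXiv 2412.02417
\vskip 10pt
\noindent
[{\bf S2\/}] R. E. Schwartz, {\it On Pappus and Anosov Representations of the
Modular Group\/}, arXiv 2605.15317
\vskip 10pt
\noindent
[{\bf S3\/}] R. E. Schwartz, {\it Patterns of Geodesics, Shearing, and Anosov
Representations of the Modular Group\/}, arXiv 2412.18457

\end{document}
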